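\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cov}{cov}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Near-Linear Distance Oracles\\ for Arbitrary Points on Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate geodesic distance queries between two arbitrary points of a polyhedral surface with $n$ triangles. Data structures with near-linear size and polylogarithmic query time were given by Har-Peled [DCG'99] for convex polytopes and by Thorup [ESA'07] for polygonal domains. On general surfaces, and even on terrains, the known near-linear structures, such as that of Djidjev and Sommer [ESA'11], have bounds that grow without limit as the triangles get thinner.

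We remove this dependence on shape. Every polyhedral surface of bounded genus, with any number of holes, has a $(1+\eps)$-approximate distance oracle of size $O(\eps^{-2}n\log^3 n)$ and query time $O(\eps^{-2}\log^4(n/\eps))$. The size can be lowered to $O(\eps^{-1}n\log^2 n)$ with query time $O(\eps^{-3}\log^5(n/\eps))$. The construction is deterministic and takes polynomial time.

We also obtain short distance labels for all points of the surface, and a near-linear data structure for dynamic approximate geodesic nearest neighbours.
\end{abstract}

\section{Introduction}

How much do we need to store about a terrain in order to quickly tell the walking distance between any two locations on it? Let $S$ be a polyhedral surface with $n$ triangles, and let $\dist(x,y)$ be the length of a shortest path on $S$ from $x$ to $y$. A \emph{$(1+\eps)$-approximate distance oracle} is a data structure that, given $x,y\in S$, returns a number between $\dist(x,y)$ and $(1+\eps)\dist(x,y)$. A single distance can be computed exactly in $O(n^2\log n)$ time~\cite{MMP87}, but applications such as terrain databases~\cite{WWLM17,HWWT23} ask many queries on the same surface.

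If the query points come from a finite set that is known in advance, then this is a problem about graphs. The shortest paths among these points form a graph embedded on $S$, to which one can apply the portal technique of Thorup~\cite{Tho04} and Klein~\cite{Kle02}, or its extension to bounded genus~\cite{KKS11}. For such point sets there are also sparse Steiner spanners~\cite{BKKLLPT25}. If one query point is fixed and the other is arbitrary, then Har-Peled's approximate shortest path map~\cite{HP99b} has size $O(\eps^{-1}\log(1/\eps)\,n)$ on any surface.

Less is known when both points are arbitrary. The exact structures with logarithmic query time have sizes that are polynomials of high degree, even for convex polytopes and polygonal domains (see, e.g., \cite{AAOS97,CM99}). In these two special cases approximation helps a great deal. For convex polytopes, Har-Peled~\cite{HP99a} obtained size $O(n)$ and query time $O(\eps^{-3/2}\log n+\eps^{-3})$. For polygonal domains, Thorup~\cite{Tho07} obtained size $\Ot(n/\eps)$ and query time $\Ot(\eps^{-3})$, where $\Ot$ hides factors polylogarithmic in $n/\eps$. The first result approximates a convex body by a simpler one, and the second uses cones of fixed directions in the plane~\cite{Cla87}. A general surface has neither convexity nor a global notion of direction.

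On general surfaces, the usual approach is to place Steiner points in every triangle~\cite{AMS05} and to preprocess the resulting graph. This was done by Aleksandrov et al.~\cite{ADGMNS10}, and Djidjev and Sommer~\cite{DS11} reduced the size to $\Ot(C(S)\,\eps^{-3/2}n)$ with query time $\Ot(C(S)/\eps)$. Both results allow weights on the faces. However, the factor $C(S)$ depends on the shapes of the triangles, and it is not bounded by any function of $n$ and $\eps$. The oracles from the database literature~\cite{WWLM17,HWWT23} also depend on geometric parameters of the terrain. To our knowledge, the following question is open even for unweighted terrains.

\begin{question}\label{q:oracle}
Does every polyhedral surface of bounded genus have a $(1+\eps)$-approximate distance oracle with near-linear size and polylogarithmic query time, regardless of the shapes of its triangles?
\end{question}

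A closely related task is to maintain a set of sites under insertions and deletions, so that the site closest to a query point can be found quickly. Van der Laan, Staals and Theunissen~\cite{LST26} recently gave an approximate solution for polygonal domains.

\begin{question}\label{q:ann}
Can dynamic approximate nearest neighbours on a polyhedral surface be supported in near-linear space and polylogarithmic time?
\end{question}

\paragraph*{Our contribution}

We answer both questions affirmatively. Throughout, $S$ has bounded genus and any number of holes, and the hidden constants depend only on the genus.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$ and let $S$ be a polyhedral surface with $n\geq 2$ triangles. For every integer $k$ with $1\le k\le \eps^{-1}\log n$, there is a $(1+\eps)$-approximate distance oracle for arbitrary points of $S$ with
\[
\text{size } O\!\left(\frac{n\log^3 n}{k\eps^2}\right)
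\quad\text{and query time } O\!\left(\frac{k}{\eps^2}\log^4\frac n\eps\right).
\]
It can be constructed deterministically in $\Ot(n^3/\eps+n/\eps^2)$ time.
\end{theorem}

With $k=1$ we get size $\Ot(n/\eps^2)$ and query time $\Ot(\eps^{-2})$. With the largest $k$ we get size $O(\eps^{-1}n\log^2n)$ and query time $\Ot(\eps^{-3})$. Thus, up to logarithmic factors, the size and query time that Thorup achieved in the plane hold on every surface of bounded genus. Our construction time is cubic, and unlike \cite{ADGMNS10,DS11} we do not handle weighted faces.

The oracle treats the two query points separately: it computes a label of $O(\eps^{-1}\log n)$ words for each and then compares the labels. This also gives the answer to Question~\ref{q:ann}.

\begin{theorem}\label{thm:ann}
A set of $N$ sites on $S$ can be stored in $O(\eps^{-2}n\log^3n+\eps^{-1}N\log n)$ space, so that insertions, deletions and $(1+\eps)$-approximate geodesic nearest neighbour queries each take $O(\eps^{-2}\log^4((n+N)/\eps))$ time.
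\end{theorem}

\subsection{Technical overview and key ideas}

As in the oracles for planar graphs~\cite{Tho04,Kle02}, we recursively split $S$ into \emph{pieces} that are bounded by $O(1)$ shortest paths. The label of a point $x$ consists of a few Steiner points, called \emph{portals}, on the paths that split the $O(\log n)$ pieces containing $x$. In a graph, all labels are precomputed. We have to generate the label at query time, and to keep the size near-linear we may store only about $m$ words for a piece with $m$ corners.

\subparagraph{Locating a point.}
The first obstacle is that a piece with few corners can be long and thin, and may cross $\Omega(n)$ triangles. Most of these crossings are quadrilaterals without a vertex, and a run of such quadrilaterals unfolds to a single convex quadrilateral. Merging the runs gives each piece its own set of $O(m)$ planar charts. Every chart of a piece splits into $O(1)$ parts of charts of its children, so a query point can descend the hierarchy with one change of coordinates per level. This kind of compression is familiar from normal curves in computational topology~\cite{EN13}.

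\subparagraph{Crossing a piece.}
We then climb back up and push the portals across one piece at a time. This requires approximate distances from an arbitrary point on the boundary of a piece to the rest of that boundary. Paths that pass close to a corner are handled by portals precomputed for the corner. The remaining paths are straight, and here discretisation fails: a long narrow strip would need an unbounded number of Steiner points.

Instead we store \emph{beams}, which are families of parallel straight paths with a constant-size description. A piece can have infinitely many beams, but we show that $O(m/\eta)$ suffice for relative error $O(\eta)$. The idea is to rotate a straight path about its starting point by an angle of $3\eta$. If it hits a corner, then the detour through that corner is cheap. If it does not, then a slightly rotated path lies in a beam that either fills a whole boundary segment or subtends an angle of at least $\eta$ at some corner. We find all beams of the second kind by shooting $O(m/\eta)$ rays from the corners. Directions are always measured against a boundary path, so no global frame is needed.

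\subparagraph{Organisation.}
Section~\ref{sec:prelims} recalls shortest paths and portals. Section~\ref{sec:hierarchy} builds the hierarchy and its point location structure, and Section~\ref{sec:oracle} proves Theorem~\ref{thm:main}. Distance labels and nearest neighbours are treated in Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelims}

We work in the real RAM model with square roots and trigonometric functions. Logarithms are in base~$2$. The length of a path $\gamma$ is $|\gamma|$, and its subpath from $x$ to $y$ is $\gamma[x,y]$.

\paragraph{Surfaces and shortest paths.}
A \emph{polyhedral surface} is a connected compact $2$-manifold, possibly with boundary, formed by triangles in $\mathbb R^3$ that meet edge to edge. A point of $S$ is given by a triangle containing it and by its coordinates. (On a terrain, the triangle can be found by planar point location.) A path is \emph{straight} if it has no vertex in its interior and becomes a line segment when the triangles along it are unfolded into the plane.

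Shortest paths are straight between consecutive vertices~\cite{MMP87}. A shortest path meets each triangle and each edge in a connected set, because line segments are the unique shortest paths of $\mathbb R^3$. For a given source point, the algorithm of Mitchell, Mount and Papadimitriou~\cite{MMP87} takes $O(n^2\log n)$ time and finds shortest paths to all vertices. It also gives the distance from the source along the edges, as a function with $O(n^2)$ parts, each of which is a constant plus the planar distance to a fixed point.

\paragraph{Portals.}
Let $Q$ be a shortest path of $S$, oriented arbitrarily. We represent a point $b\in Q$ by its arc length position $\pos(b)$, so that $\dist(b,q)=|\pos(b)-\pos(q)|$ for $b,q\in Q$. In particular, our data structures never store the route of $Q$ over the surface. A \emph{portal for $x$ on $Q$} is a pair $(b,\lambda)$ with $b\in Q$ and $\lambda\ge\dist(x,b)$. For a set $A$ of such portals and $q\in Q$, let
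\[
A(q)=\min_{(b,\lambda)\in A}\bigl(\lambda+\dist(b,q)\bigr),
\]
which is $\infty$ if $A$ is empty. We always have $A(q)\ge\dist(x,q)$ and $A(q')\le A(q)+\dist(q,q')$. The following lemma is due to Thorup and Klein, and we include its short proof.

\begin{lemma}[\cite{Tho04,Kle02}]\label{lem:prune}
Let $\eta\in(0,1]$ and let $A$ be a set of portals for $x$ on $Q$ that is finite, or of the form $\{(b,\lambda(b)) \mid b\in Q\}$ with $\lambda$ continuous. There is a subset $A'\subseteq A$ of size $O(1/\eta)$ with $A'(q)\le(1+\eta)A(q)$ for all $q\in Q$. If $A$ is finite, then $A'$ can be found in $O(|A|\log|A|)$ time.
\end{lemma}
\begin{proof}
Keep a portal $(b_0,\lambda_0)$ with minimum $\lambda_0$. If $\lambda_0=0$, then $x=b_0$ and this portal suffices. Otherwise, scan $Q$ from $b_0$ in each direction. If $(b',\lambda')$ was kept last, keep the next portal $(b,\lambda)$ that satisfies $\lambda'+\dist(b',b)\ge\lambda+\eta\lambda_0$. For a discarded portal $(b,\lambda)$ and any $q\in Q$ we then have
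\[
\lambda'+\dist(b',q)\le\lambda+\eta\lambda_0+\dist(b,q)\le(1+\eta)(\lambda+\dist(b,q)).
\]
The quantity $\lambda-\dist(b_0,b)$ starts at $\lambda_0$ and drops by at least $\eta\lambda_0$ with each kept portal. By the triangle inequality it is never below $-\lambda_0$, so each scan keeps at most $2/\eta$ portals.
\end{proof}

We call this operation \emph{pruning}. Pruning $\{(b,\dist(x,b))\mid b\in Q\}$ gives the \emph{cover} $\cov(x,Q)$. It can be computed in $O(n^2\log n+1/\eta)$ time: subdivide the triangles so that $Q$ consists of edges, run the algorithm of~\cite{MMP87} from $x$, and perform the scan by solving quadratic equations.

\section{A hierarchical decomposition}\label{sec:hierarchy}

We first cut $S$ into $O(n)$ flat cells, then group the cells into pieces, and finally show how to find the cell of a query point.

\subsection{Cells}

Fix a vertex $r$. For every other vertex $v$, choose a shortest path from $r$ to $v$, and call its final straight part, from the last vertex before $v$ to $v$, the \emph{spoke} of $v$. Two spokes cannot share a point $z$ that is not a vertex. Indeed, arriving at $z$ along one and leaving along the other would extend to a shortest path from $r$. This path is straight at $z$, so the two spokes would coincide. Hence the spokes form a tree $T$ drawn on $S$. The path in $T$ from $r$ to any point of $T$, which we call a \emph{root path}, is a shortest path. Each spoke is either an edge of $S$, or crosses edges transversally and each at most once.

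Let $G$ be the overlay of $T$ and the edges of $S$. It has complexity $O(n^2)$ and is only used during the construction. The subdivided tree $T$ is a spanning tree of $G$. We call the other edges of $G$ \emph{doors}; each door is part of an edge of $S$. We call the faces of $G$ \emph{tiles}.

A tile arises by cutting a triangle along non-crossing segments, so it is a convex polygon. It has at most one side on each edge of the triangle. It has at most three other sides, because these cut off disjoint parts of the triangle that each contain a vertex. In a tile without a vertex of $S$, doors and spoke segments alternate, so the tile is a quadrilateral or a hexagon. We call these quadrilaterals \emph{plain}. Gluing plain tiles to each other along their doors gives maximal \emph{chains}. A \emph{cell} is such a chain or a tile that is not plain.

\begin{lemma}\label{lem:cells}
There are $O(n)$ cells. With its intrinsic metric, each cell is isometric to a convex polygon with at most six sides. Every side is a shortest path of $S$, and at most three sides are doors.
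\end{lemma}
\begin{proof}
The number of tile corners at vertices of $S$ is at most twice the number of edges and spokes, and each triangle has at most one hexagon without a vertex. Thus $O(n)$ tiles are not plain.

A chain runs between two spokes. It cannot close up, since these spokes end at vertices and plain tiles contain none. Hence both of its ends are doors of tiles that are not plain, and there are $O(n)$ chains. The two spokes are different, as they cross a common edge at different points, so the chain does not touch itself. Since spokes are straight, the chain unfolds to a quadrilateral. Its four angles are angles of tiles, so it is convex. Finally, every side of a cell is part of a spoke or of an edge.
\end{proof}

\subsection{Pieces}

We use fundamental cycle separators~\cite{LT79,Tho04} and a tree--cotree decomposition~\cite{Epp03}.

\paragraph{Construction.}
Close every hole of $S$ with a topological disk, triangulated without new vertices. This adds $O(n)$ \emph{dummy triangles}, which carry no metric, and we count their new edges as doors. Let $\widehat S$ be the resulting closed surface and $g=O(1)$ its Euler genus. Consider the graph whose nodes are the cells and dummy triangles and whose links are the doors between them. It has maximum degree three and is connected, because $T$ does not separate $\widehat S$. By Euler's formula, deleting $g$ suitable links leaves a spanning tree $D$.

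Suppose that the nodes of a subtree of $D$ with at least two nodes have weights in $[0,w]$ that sum to $W$. Cutting off the heaviest branch at a weighted centroid leaves weight at most $(2W+w)/3$ on either side. We split $D$ recursively in this way until only single nodes remain. At even depths all weights are~$1$, so the recursion has depth $O(\log n)$. At odd depths, the weight of a node is the number of previously cut links incident to it. Starting from an odd depth, two steps turn a subtree with $\beta$ incident cut links into subtrees with at most $2\beta/3+3$, so every subtree has $O(1)$ of them.

For a subtree in this recursion, let $\widehat P\subseteq\widehat S$ be the union of its closed cells and dummy triangles. The corresponding \emph{piece} is $P=\widehat P\cap S$, and $|P|$ denotes the number of nodes of the subtree. The \emph{rim} $\partial P\subseteq P$ is the intersection of $S$ with the topological boundary of $\widehat P$ in $\widehat S$. The pieces form a binary tree with root $S$, and $\sum_P|P|=O(n\log n)$. If $P$ has children $P'$ and $P''$, then
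\begin{equation}\label{eq:children}
P=P'\cup P'',\qquad P'\cap P''\subseteq\partial P'\cap\partial P'',\qquad \partial P\subseteq\partial P'\cup\partial P''.
\end{equation}
In particular, a path in $P$ that avoids $\partial P'\cup\partial P''$ lies in one child and is disjoint from the other. We write $\dist_P(x,y)$ for the length of a shortest path within $P$, or $\infty$ if there is none.

\begin{lemma}\label{lem:rim}
The rim of a piece $P$ is the union of a set $\cQ(P)$ of $O(1)$ edge-disjoint shortest paths of $S$. Each of them is a door, a single vertex, or part of a root path.
\end{lemma}
\begin{proof}
Let $Z$ be the set of edges with $\widehat P$ on exactly one side. It contains $O(1)$ doors, since each of them is a cut link incident to the subtree or one of the $g$ deleted links. Every vertex has even degree in $Z$, so $Z$ is the sum modulo $2$ of the fundamental cycles of these doors with respect to $T$. Thus an edge of $T$ is in $Z$ exactly when it lies on an odd number of the root paths to their endpoints, counted with multiplicity. Cutting the union of these root paths at their ends and branching points gives $O(1)$ paths, each of which has all or none of its edges in $Z$. We take those that are in $Z$, the doors of $Z$ that lie in $S$, and the endpoints of the other doors of $Z$.
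\end{proof}

Let $\cS(P)=\cQ(P)\cup\cQ(P')\cup\cQ(P'')$ if $P$ has children $P',P''$, and $\cS(P)=\cQ(P)$ if $P$ is a leaf. Any two of these paths intersect in a connected set or not at all: either both lie in the tree $T$, or one lies in an edge of $S$.

\subsection{Point location}

\begin{lemma}\label{lem:locate}
There is a data structure of size $O(n\log n)$ that, given $x\in S$, finds in $O(\log n)$ time a cell containing $x$ and the coordinates of $x$ in the polygon of that cell.
\end{lemma}
\begin{proof}
A \emph{room} of a piece $P$ is a maximal union of tiles of $P$ that lie in one triangle and are connected across spoke segments. Like a tile, a room is a convex polygon with at most six sides. Call a room \emph{simple} if all its tiles are plain and it contains no endpoint of a path in $\cQ(P)$. Every tile that is not plain is a cell, and a point that is not a vertex lies in at most four tiles. Hence $O(|P|)$ rooms are not simple.

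A simple room is a quadrilateral with two sides on spokes, which belong to $\partial P$, and two \emph{ends} on edges of $S$. No door that touches the room belongs to $\partial P$. Therefore the tiles across an end all belong to $P$ and lie in one room. Moreover, the rim continues along both spokes, so the end is a full side of that room as well. As in Lemma~\ref{lem:cells}, the simple rooms thus form $O(|P|)$ maximal chains, each of which unfolds to a convex quadrilateral. The \emph{charts} of $P$ are these quadrilaterals and the rooms that are not simple.

We claim that if $P$ is not a leaf, then each chart of $P$ can be cut into $O(1)$ convex polygons of constant complexity, each of which is part of one chart of a child. Every path in $\cS(P)$ meets a triangle in a connected set, so a room of $P$ consists of $O(1)$ rooms of the children. This proves the claim for charts that are single rooms. From a chain, first cut out the $O(1)$ rooms that contain an endpoint of a path in $\cS(P)$, and treat them in the same way. In each of the $O(1)$ remaining subchains, all rooms of the children are simple. By the previous paragraph they line up in $O(1)$ parallel chains that run the full length of the subchain. Each of these lies in one chart of a child, which proves the claim.

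For every such polygon we store the chart of the child and the planar isometry into it. For each of the $O(1)$ charts of a leaf, we store the isometry into the polygon of its cell. The total size is $O(\sum_P|P|)=O(n\log n)$. The charts of the root are the triangles of $S$, so a query starts in a known chart and descends in constant time per level.
\end{proof}

Everything in this section can be constructed in $\Ot(n^2)$ time, by going through $G$ once for each level.

\section{Distance oracle}\label{sec:oracle}

We first give a data structure that approximates distances between points on the rim of one piece. We then apply it repeatedly to compute the label of a query point.

\subsection{Crossing a piece}

Fix a piece $P$ with $m=|P|$, a number $\eta\in(0,\frac1{10}]$ and an integer $k$ with $1\le k\le1/\eta$. We \emph{mark} all corners of the cells and dummy triangles of $P$ and the endpoints of the paths in $\cQ(P)$. There are $O(m)$ marked points, and they include all vertices of $S$ in $P$.

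The marked points cut the sides of these cells, and the sides of these dummy triangles that lie in $S$, into $O(m)$ open segments, which we call \emph{fences}. Since all corners are marked, each side of a fence is covered either by a single cell of $P$ or by none. Let $P^\circ$ consist of the interiors of the cells and the fences that have a cell of $P$ on both sides. Around a point of $P^\circ$, the piece is a flat disk. Around a point of any other fence, it is a flat half-disk or an interval. The paths in $\cQ(P)$ consist of marked points and fences of the latter kind.

\paragraph{Paths through marked points.}
For every marked point $v$ and every $Q\in\cQ(P)$, we store $\cov(v,Q)$ with parameter $\eta$. For a fixed $Q$, call the $O(m/\eta)$ points of these covers \emph{anchors}, and store them sorted along $Q$. Each anchor $u$ remembers the marked point $v$ it came from and $\dist(u,v)$. We call the first anchor, the last anchor and every $k$-th anchor \emph{full}. For a full anchor $u$ we also store $\cov(u,Q')$ for all $Q'\in\cQ(P)$. As $k\le1/\eta$, this takes $O(m/(k\eta^2))$ space in total.

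\begin{lemma}\label{lem:marked}
Given $Q,Q'\in\cQ(P)$ and $a\in Q$, we can find in $O(k/\eta+\log(m/\eta))$ time a set $B$ of $O(k/\eta)$ portals for $a$ on $Q'$, such that
\[
B(q)\le(1+\eta)^2\bigl(\dist(a,v)+\dist(v,q)\bigr)
\]
for every $q\in Q'$ and every marked point $v$.
\end{lemma}
\begin{proof}
Find the place of $a$ in the sorted list of anchors on $Q$, and the nearest full anchor on each side where there is one. For each such full anchor $u$, add $\cov(u,Q')$ to $B$ with all lengths increased by $\dist(a,u)$. For each of the fewer than $k$ anchors $u$ between them, add $\cov(v,Q')$ with all lengths increased by $\dist(a,u)+\dist(u,v)$, where $v$ is the marked point of $u$.

Now let $v$ be any marked point. It has an anchor $u$ on $Q$ with $\dist(a,u)+\dist(u,v)\le(1+\eta)\dist(a,v)$. If $u$ is between the two full anchors in the list, then the bound follows from $\cov(v,Q')$. Otherwise, one of the chosen full anchors $u'$ lies on $Q[a,u]$. Then
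\[
\dist(a,u')+\dist(u',q)\le\dist(a,u)+\dist(u,v)+\dist(v,q),
\]
and the bound follows from $\cov(u',Q')$.
\end{proof}

\paragraph{Chords and beams.}
A \emph{chord} is a directed straight path of positive length whose interior lies in $P^\circ$ and whose endpoints are unmarked points of $\partial P$. A chord is determined by its starting point $a\in Q\in\cQ(P)$ and its angle $\theta\in(0,\pi)$ with the direction of $Q$.

A chord starts on a fence $e_0$, crosses fences $e_1,\dots,e_{j-1}$ transversally, and ends on a fence $e_j$. Laying out the cells along it one after the other in the plane gives its \emph{corridor}. In the corridor, $e_{i-1}$ and $e_i$ lie on different sides of a convex cell, and consecutive cells lie on opposite sides of their common fence. Consequently, every line that crosses all of $e_0,\dots,e_j$ gives a chord with the same corridor, and this is an open condition on the line. We will use the following consequence.
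\begin{quote}
($*$) A limit of chords with a common corridor is a path in $P$. It is either a chord with that corridor, or it contains a marked point.
\end{quote}
Indeed, if no crossing point converges to an endpoint of its fence, then the limit still passes through the interior of each cell and meets each open fence.

The \emph{beam} of a chord is the set of all parallel chords with the same corridor. Their starting points form an open interval $J\subseteq e_0$, the \emph{base} of the beam, which is the intersection of the parallel projections of $e_0,\dots,e_j$ onto the line of $e_0$. The length of a chord in the beam and the position of its endpoint are affine functions of its starting position, so a beam takes $O(1)$ space. Different beams that leave $Q$ at the same angle have disjoint bases.

\paragraph{Choosing the beams.}
Let $\Theta$ be the set of integer multiples of $\eta$ in $(0,\pi)$. To \emph{trace} a ray is to follow it straight until it first reaches a point outside $P^\circ$, giving up if it crosses some fence twice. For an unmarked point $a\in Q\in\cQ(P)$ and $\theta\in\Theta$, to \emph{try} $(a,\theta)$ is to trace the ray from $a$ into $P$ at angle $\theta$, and to store its beam if the result is a chord. We try the following pairs.
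\begin{enumerate}[label=(\alph*)]
\item For the midpoint $a$ of every fence on $\partial P$ that borders a cell of $P$, we try $(a,\theta)$ for all $\theta\in\Theta$.
\item For every marked point $v$ and every cell of $P$ containing it, divide the angle of the cell at $v$ into $O(1/\eta)$ parts of size at most $\eta/2$, and trace the rays bounding these parts. We call these rays \emph{probes}. If a probe ends at an unmarked point $a\in Q\in\cQ(P)$, and its reversal makes angle $\varphi$ with $Q$, then we try $(a,\theta)$ for the at most two $\theta\in\Theta$ with $|\theta-\varphi|<\eta$.
\end{enumerate}
There are $O(m)$ incidences between marked points and cells, so we store $O(m/\eta)$ beams, and we find them in $\Ot(m^2/\eta)$ time. For each $Q$ and $\theta$, we keep the distinct bases sorted along $Q$. The next lemma is the main geometric step.

\begin{lemma}\label{lem:beam}
Let $Q,Q'\in\cQ(P)$, and let $\gamma$ be a chord from $a\in Q$ to $q\in Q'$ that is a shortest path in $P$. Then at least one of the following holds.
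\begin{enumerate}[label=(\roman*)]
\item Some marked point $v$ satisfies $\dist(a,v)+\dist(v,q)\le(1+4\eta)|\gamma|$.
\item Some stored beam contains a chord $\sigma$ from $a$ to a point $b\in Q'$ with $|\sigma|+\dist(b,q)\le(1+4\eta)|\gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
First note that $\gamma$ crosses no fence twice. Fences are shortest paths, so replacing the part between two crossings by part of the fence would give a shortest path with a bend in $P^\circ$.

We work in the corridor of $\gamma$, with fences $e_0,\dots,e_j$. Let $\psi\le\pi/2$ be the smaller of the two angles between $\gamma$ and $e_j$. For $\alpha\in[0,3\eta]$, let $b_\alpha$ be the point on the line of $e_j$, on the side of this angle, such that the triangle $aqb_\alpha$ has angle $\alpha$ at $a$. The law of sines gives
\begin{equation}\label{eq:rotate}
\frac{|ab_\alpha|+|b_\alpha q|}{|\gamma|}
=\frac{\sin\psi+\sin\alpha}{\sin(\psi+\alpha)}
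=\frac{1+\tan\frac\psi2\tan\frac\alpha2}{1-\tan\frac\psi2\tan\frac\alpha2}
\le\frac{1+1.6\eta}{1-1.6\eta}\le1+4\eta .
\end{equation}
Increase $\alpha$ from $0$. Suppose there is a first value $\alpha\le3\eta$ for which $ab_\alpha$ is not a chord with this corridor. By ($*$), it is a path in $P$ through a marked point, and it ends in the closure of $e_j$. Continuing along $e_j$ to $q$ proves (i).

We may thus assume that $ab_\alpha$ is a chord with this corridor for all $\alpha\in[0,3\eta]$. For some $\alpha\in[\eta,2\eta]$, the chord $\sigma=ab_\alpha$ leaves $Q$ at an angle $\theta\in\Theta$. By \eqref{eq:rotate}, statement (ii) follows if its beam is stored. Let $J$ be the base of this beam. No chord in the beam crosses a fence twice, so it suffices to show that $(a'',\theta)$ was tried for some $a''\in J$. If $J=e_0$, this happened in step~(a).

Otherwise $J$ has an endpoint $a'\in e_0$. As their starting points approach $a'$, the chords of the beam converge to a segment $\sigma'$ parallel to $\sigma$. By ($*$), this segment contains a marked point $v$, and $v\ne a'$ since $a'$ is unmarked. The segments $\sigma$ and $\sigma'$ bound a trapezoid whose interior is covered by interiors of chords, and hence corresponds to points of $P^\circ$. For every $a''\neq a'$ on the side $a'a$, the open segment $a''v$ lies in the interior of this trapezoid.

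We claim that $\angle a'va\ge\eta$. As $\sigma$ and $\sigma'$ are parallel, this angle equals the angle between $av$ and $\sigma$. If it were less than $\eta$, then $av$ would leave $a$ in the direction of a chord $ab_{\alpha'}$ with $\alpha'\in(0,3\eta)$. The first point outside $P^\circ$ after $a$ in this direction would then be both the marked point $v$ and the unmarked point $b_{\alpha'}$, a contradiction.

It follows that some probe from $v$ runs along a segment $va''$ with $a''$ strictly between $a'$ and $a$, and with $0<\angle a'va''<\eta$. This probe crosses only fences among $e_1,\dots,e_{j-1}$, each at most once, and ends at $a''\in J$. Its reversal makes an angle with $Q$ that differs from $\theta$ by $\angle a'va''<\eta$. Hence $(a'',\theta)$ was tried in step~(b).
\end{proof}

\begin{lemma}\label{lem:cross}
There is a data structure of size $O(m/(k\eta^2))$ with the following property. Given $Q,Q'\in\cQ(P)$ and $a\in Q$, it returns in $O((k+\log(m/\eta))/\eta)$ time a set $B$ of $O(k/\eta)$ portals for $a$ on $Q'$, such that $B(q)\le(1+7\eta)\dist_P(a,q)$ for all $q\in Q'$.
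\end{lemma}
\begin{proof}
We return the portals of Lemma~\ref{lem:marked}, together with $(a,0)$ if $Q'=Q$. In addition, for every $\theta\in\Theta$ we search for a stored beam with angle $\theta$ whose base contains $a$. If there is one and its chord $\sigma$ from $a$ ends at $b\in Q'$, we add $(b,|\sigma|)$. The size and time bounds follow.

Let $\gamma$ be a shortest path in $P$ from $a$ to $q$. If it contains a marked point, then Lemma~\ref{lem:marked} gives the bound. Otherwise $\gamma$ is straight. If it is a single point, or if its interior has a point outside $P^\circ$, then it is contained in one fence. In that case $Q'=Q$, and the portal $(a,0)$ suffices. In the remaining case $\gamma$ is a chord, and Lemmas~\ref{lem:marked} and~\ref{lem:beam} give $B(q)\le(1+\eta)^2(1+4\eta)|\gamma|\le(1+7\eta)|\gamma|$.
\end{proof}

\subsection{Computing labels}

Let $h=\Theta(\log n)$ be the depth of the hierarchy, let $s=O(1)$ be an upper bound on all $|\cS(P)|$, and set
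\[
\eta=\frac{\eps}{54(sh+1)}.
\]
Every triangle contains a tile that is not plain, so $h\ge\log n$, and every $k$ allowed in Theorem~\ref{thm:main} satisfies $k\le1/\eta$. The oracle consists of the polygons of the cells, the structure of Lemma~\ref{lem:locate}, and the structure of Lemma~\ref{lem:cross} for every piece. For any two paths in the same set $\cS(P)$, it also stores the positions of the endpoints of their intersection on both paths. For each cell, it stores where the paths of its rim lie on its polygon.

\paragraph{Construction of the label of $x$.}
Locate $x$ in a cell $P_0$, and let $P_0,P_1,\dots$ be the pieces on the path from this leaf to the root. In phase $i$ we compute a set $A^i_Q$ of $O(1/\eta)$ portals for $x$ on each $Q\in\cS(P_i)$.

In phase $0$, each $Q$ lies on the boundary of the convex polygon $P_0$. We obtain $A^0_Q$ in $O(1/\eta)$ time by pruning $\{(b,|xb|)\mid b\in Q\}$, where $|xb|$ is measured in the polygon.

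In phase $i\ge1$, we start with $A^i_Q=A^{i-1}_Q$ for $Q\in\cQ(P_{i-1})$ and with empty sets on the other paths. We then perform $s$ rounds of the following three steps. Each step reads the sets as they were when the step began.
\begin{enumerate}
\item \emph{Cross.} For each child $R$ of $P_i$, all $Q,Q'\in\cQ(R)$ and each $(a,\lambda)\in A^i_Q$, query the structure of Lemma~\ref{lem:cross} for $R$. Add the returned portals to $A^i_{Q'}$, with their lengths increased by $\lambda$.
\item \emph{Transfer.} For all intersecting $Q,Q'\in\cS(P_i)$ and each $(a,\lambda)\in A^i_Q$, add $(a',\lambda+\dist(a,a'))$ to $A^i_{Q'}$, where $a'$ is the point of $Q\cap Q'$ closest to $a$.
\item \emph{Prune} every set with parameter $\eta$.
\end{enumerate}
By the triangle inequality, all pairs created are portals for $x$. Since $Q\cap Q'$ is connected, for each $q\in Q\cap Q'$ the value $A^i_{Q'}(q)$ after a transfer is at most the value $A^i_Q(q)$ before it.

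\begin{lemma}\label{lem:label}
At the end of phase $i$, we have $A^i_Q(q)\le(1+9\eta)^{si+1}\dist_{P_i}(x,q)$ for all $Q\in\cS(P_i)$ and $q\in Q$.
\end{lemma}
\begin{proof}
We use induction on $i$. The case $i=0$ follows from Lemmas~\ref{lem:prune} and~\ref{lem:cells}. Let $i\ge1$, let $\gamma$ be a shortest path in $P_i$ from $x$ to $q$, and let $U$ be the union of the paths in $\cS(P_i)$. By \eqref{eq:children}, each child $R$ of $P_i$ satisfies $R\cap U=\partial R$.

We choose distinct paths $Q_1,Q_2,\dots\in\cS(P_i)$ and points $z_t,y_t\in Q_t$ that appear on $\gamma$ in the order $z_1,y_1,z_2,y_2,\dots$. Let $z_1$ be the first point of $\gamma$ in $U$. Then $\gamma[x,z_1]\subseteq P_{i-1}$, and we choose $Q_1\in\cQ(P_{i-1})$ containing $z_1$. Given $Q_t$, let $y_t$ be the last point of $\gamma$ on $Q_t$, and stop if $y_t=q$. After $y_t$, the path $\gamma$ avoids $Q_1,\dots,Q_t$. If $y_t$ lies on a path that has not been chosen yet, we take that path as $Q_{t+1}$ and set $z_{t+1}=y_t$. Otherwise $\gamma$ has a next point $z_{t+1}$ in $U$. Then $\gamma[y_t,z_{t+1}]$ lies in a child $R$, and we choose $Q_{t+1}\in\cQ(R)$ containing $z_{t+1}$. The process stops after at most $s$ paths.

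Let $\rho_t=(1+9\eta)^{s(i-1)+1+t}$. We show by induction on $t$ that after round $t$,
\begin{equation}\label{eq:round}
A^i_Q(y_t)\le\rho_t\,|\gamma[x,y_t]|\qquad\text{for every $Q\in\cS(P_i)$ containing $y_t$.}
\end{equation}
We first check that after the crossing step of round $t$,
\begin{equation}\label{eq:cross}
A^i_{Q_t}(z_t)\le(1+7\eta)\rho_{t-1}\,|\gamma[x,z_t]|.
\end{equation}
For $t=1$ this follows from phase $i-1$, and if $z_t=y_{t-1}$ it follows from round $t-1$. Otherwise $\gamma[y_{t-1},z_t]$ lies in a child $R$ with $Q_t\in\cQ(R)$, and $y_{t-1}$ lies on some $Q\in\cQ(R)$. By \eqref{eq:round} for round $t-1$, there is a portal $(a,\lambda)\in A^i_Q$ with $\lambda+\dist(a,y_{t-1})\le\rho_{t-1}|\gamma[x,y_{t-1}]|$. As $Q\subseteq R$, we have
\[
\dist_R(a,z_t)\le\dist(a,y_{t-1})+|\gamma[y_{t-1},z_t]|,
\]
so Lemma~\ref{lem:cross} gives \eqref{eq:cross}.

Since $y_t\in Q_t$ and $\dist(z_t,y_t)\le|\gamma[z_t,y_t]|$, inequality \eqref{eq:cross} also holds with $y_t$ in place of $z_t$. The transfer step extends it to all paths containing $y_t$, and pruning costs a factor $1+\eta$. As $(1+7\eta)(1+\eta)\le1+9\eta$, this proves \eqref{eq:round}. Once $y_t=q$, each remaining round costs a factor of at most $1+\eta$, and the lemma follows.
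\end{proof}

Finally, we prune every set $A^i_Q$ once more, now with parameter $\eps/3$. The \emph{label} of $x$ consists of the resulting sets, the names of the pieces $P_i$, and the coordinates of $x$ in $P_0$. Because $(1+9\eta)^{sh+1}\le e^{\eps/6}\le1+\eps/3$ and $(1+\eps/3)^2\le1+\eps$, the sets in the label satisfy
\begin{equation}\label{eq:final}
A^i_Q(q)\le(1+\eps)\dist_{P_i}(x,q)\qquad\text{for all $Q\in\cS(P_i)$ and $q\in Q$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $x$ and $y$, we compute their labels. For each piece $P$ that appears in both, each $Q\in\cS(P)$, and each pair of portals $(a,\lambda)$ for $x$ and $(b,\mu)$ for $y$ on $Q$, we form the estimate $\lambda+\dist(a,b)+\mu$. If $x$ and $y$ were located in the same cell, their distance in its polygon is a further estimate. We return the smallest estimate. All estimates are at least $\dist(x,y)$.

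Let $\gamma$ be a shortest path on $S$ from $x$ to $y$, and let $P$ be the lowest piece that appears in both labels and contains $\gamma$. It exists because the root qualifies. If $P$ is a leaf, then the estimate from its polygon is exact. Otherwise $\gamma$ meets some $Q\in\cS(P)$ in a point $q$. If it did not, it would lie in one child and be disjoint from the other, and the former child would appear in both labels. Now $\dist_P(x,q)+\dist_P(y,q)=\dist(x,y)$, so \eqref{eq:final} gives an estimate of at most $(1+\eps)\dist(x,y)$.

Recall that $1/\eta=O(\eps^{-1}\log n)$. The size of the oracle is
\[
O\Bigl(\sum_P\frac{|P|}{k\eta^2}\Bigr)=O\Bigl(\frac{n\log^3n}{k\eps^2}\Bigr).
\]
A round makes $O(1/\eta)$ queries to Lemma~\ref{lem:cross}, and then transfers and prunes $O(k/\eta^2)$ portals. It therefore takes $O(k\eta^{-2}\log(n/\eta))$ time. There are $O(\log n)$ rounds in total, which gives the claimed query time and dominates the comparison of the labels.

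The construction time is dominated by the $O(\eta^{-1}n\log n)$ covers of marked points and full anchors. Each takes $O(n^2\log n+1/\eta)$ time, for a total of $\Ot(n^3/\eps+n/\eps^2)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Distance labels}

When a point takes part in many queries, its label needs to be computed only once. After that, neither the surface nor the oracle is needed.

\begin{theorem}\label{thm:labels}
Every point of $S$ can be given a label of $O(\eps^{-1}\log n)$ words, such that a $(1+\eps)$-approximation of $\dist(x,y)$ can be found from the labels of $x$ and $y$ alone in $O(\eps^{-1}\log n)$ time. The structure of Theorem~\ref{thm:main} computes a label within its query time.
\end{theorem}
\begin{proof}
A label has $O(1/\eps)$ portals on each of $O(\log n)$ paths, and we store them sorted by position. If $\pos(a)\le\pos(b)$, then the estimate from portals $(a,\lambda)$ and $(b,\mu)$ equals $(\lambda-\pos(a))+(\mu+\pos(b))$, and the other case is symmetric. The best estimate on a path is therefore found by merging the two lists while keeping prefix minima.
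\end{proof}

\subsection{Approximate nearest neighbours}

The labels reduce nearest neighbour searching to one-dimensional problems on the separating paths and planar problems in the cells. For polygonal domains, a reduction to separating paths is also used in~\cite{LST26}.

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Build the oracle with $k=1$. For each piece $P$ and each $Q\in\cS(P)$, keep the portals $(b,\mu)$ of all sites in a balanced search tree ordered by $\pos(b)$. Each node stores the minima of $\mu+\pos(b)$ and $\mu-\pos(b)$ over its subtree, with the sites attaining them. For each cell, keep the sites located there in the planar approximate nearest neighbour structure of Arya et al.~\cite{AMNSW98}, which has linear size, update time $O(\log N)$ and query time $O(\eps^{-2}\log N)$. This adds $O(\eps^{-1}N\log n)$ space. An update computes one label and changes $O(\eps^{-1}\log n)$ tree entries and one planar structure.

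To answer a query $x$, we compute its label. For each portal $(a,\lambda)$ in it, one search in the corresponding tree minimises $\lambda+\dist(a,b)+\mu$ over all sites. We also query the planar structure of the cell of $x$, and return the site with the smallest estimate. Every estimate is at least the distance from $x$ to its site. Applying the proof of Theorem~\ref{thm:main} to $x$ and its nearest site $y$ shows that either the trees or the planar structure give an estimate of at most $(1+\eps)\dist(x,y)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that approximate geodesic distances between arbitrary points of a polyhedral surface of bounded genus can be stored in near-linear space and retrieved in polylogarithmic time, whatever the shapes of its triangles. We leave the following questions.
\begin{itemize}
\item Can such an oracle be constructed in near-linear time? Our bottleneck is the exact computation of the covers.
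\item For fixed $\eps$, can one achieve size $O(n)$ and query time $O(\log n)$, as on convex polytopes? We lose logarithmic factors because the error accumulates over the levels of the hierarchy.
\item Is there a similar oracle for weighted surfaces, with bounds independent of both the shapes and the weights? There, a chain of quadrilaterals can no longer be replaced by a single one.
\end{itemize}

\end{document}
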